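# Phonon beam splitters and multimode interferometers at the speed limit of first-order sideband driving

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that one trapped ion, driven on its resonant red sidebands with total coupling strength $G$, realizes any $M$-mode interferometer on every state of at most $n$ phonons in a time of order $\sqrt{M(M+n)\ln(M/\varepsilon)}/G$, where $\varepsilon$ is the error. The pulse sequence is drawn at random. A lower bound, valid for all pre-programmed first-order sideband schemes, shows that this time is optimal up to the logarithm, and up to a constant when $n\le M^{1-c}$. A beam splitter or phase shifter is realized with zero error in the optimal time of order $\sqrt n/G$. State creation and a Mach-Zehnder interferometer are given as applications.

**Keywords:** motional states, beam splitter, phase shifter, quantum speed limit.

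## 1. Introduction

Beam splitters and phase shifters are the building blocks of linear optics. Any lossless interferometer on $M$ modes can be assembled from a mesh of $M(M-1)/2$ beam splitters together with phase shifters [1]. When the bosons are stored in oscillators, these elements become pulses, and the cost of an interferometer is the time they take.

The vibrations of trapped ions are a natural system of this kind [2]. Zeng, Kuang and Gao [3] proposed a beam splitter for the c.m. and breathing modes of two ions. It uses a coupling of second order in the Lamb-Dicke parameters and takes a time $\theta/(2\Omega\eta\eta_r)$. Their phase shifter is dispersive. Later schemes combine two detuned first-order interactions [4,5], and a programmable four-mode network has been built in this way [5]. Detuned schemes are approximate and slow down as the required accuracy grows. Modes can also be coupled by a modulated potential, from electrodes [6] or an optical tweezer [7]. That is a different resource and is not studied here.

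Resonant first-order driving is the strongest coupling between spin and motion, but it is nonlinear in the phonon number. Composite pulses and quantum signal processing [8] can control this nonlinearity. Fong and Lau [9] used them to construct exact number-dependent phase gates, and related constructions appear in [10]. Ryan et al. [11] designed parity pulses numerically and proved a single-mode speed limit of order $\sqrt n/G$. Laha and van Loock [12] treated the swap of two modes through one ancilla as the parity of their bright mode. For a single excitation, order $M$ bright-state reflections are known to generate any unitary matrix [13].

However, to our knowledge the time needed for a many-phonon interferometer has not been determined. A mesh has order $M^2$ elements. Combining the ideas of [9,12,13], with every gate running at the limit of [11], would give a time of order $M\sqrt n/G$. We show that this can be beaten by a factor growing almost as $\sqrt{\min(M,n)}$, and that little further gain is possible. Our main result is that the least mean time $T_{\rm opt}$ for an interferometer $U$ on $M\ge2$ modes satisfies

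$$\sqrt{M(M+n-1)}\left[\frac{d(U)}{M}-\sqrt{8\varepsilon}\right]\le GT_{\rm opt}\le C\sqrt{M(M+n)\ln(M/\varepsilon)}.\tag{1}$$

Here $C$ is an absolute constant and $d(U)=\sum_j(1-|U_{jj}|)$, which is of order $M$ for any interferometer that mixes the modes well.

In section 2 we build the beam splitter and phase shifter. The exact construction there assembles known tools into an explicit time bound, and the approximate one reaches the speed limit with the sharp constant. Section 3 proves the upper bound in eq. (1), and section 4 the lower bounds. Section 5 gives applications and section 6 concludes.

## 2. Beam splitter and phase shifter from resonant sideband pulses

Consider $M$ modes $a_1,\dots,a_M$ and one ion with levels $|g\rangle,|e\rangle$ that couples to all of them. We apply one laser tone on the red sideband of each mode. In the Lamb-Dicke and rotating-wave approximations, which are also those of [3],

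$$H=\sum_j g_j\sigma_+a_j+{\rm h.c.},\qquad \sum_j|g_j|^2\le G^2,\tag{2}$$

with $|g_j|=\eta_j\Omega_j/2$. All results below, including the word "exact", refer to this model.

For a unitary matrix $U$, the interferometer $\Gamma(U)$ fixes the vacuum and obeys $\Gamma(U)^\dagger a_j\Gamma(U)=\sum_lU_{jl}a_l$. The input $\psi$ has at most $n$ phonons in total and may be entangled with a reference system. Let $f$ be the fidelity (squared overlap) of the output with $\Gamma(U)\psi$, the internal states being traced out. A scheme has error $\varepsilon$ if $1-f\le\varepsilon$ for every $\psi$. If the pulse sequence is drawn at random, independently of $\psi$, then $1-f$ is averaged over the draw. For a propagator $W$,

$$1-f\le\big\|W\psi|g\rangle-\Gamma(U)\psi|g\rangle\big\|^2.\tag{3}$$

Given a unit vector $u$, choose $g_j=Ge^{i\phi}u_j^*$. The ion then couples only to the bright mode $c_u=\sum_ju_j^*a_j$, with number operator $n_u=c_u^\dagger c_u$. The state with the ion in $|g\rangle$ and $n_u=0$ does not evolve. In each block $\{|g,m\rangle,|e,m-1\rangle\}$, with Pauli matrices $X,Y,Z$ and $Z|g,m\rangle=|g,m\rangle$,

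$$H=G\lambda\,\sigma_\phi,\qquad \lambda=\sqrt m,\qquad \sigma_\phi=X\cos\phi+Y\sin\phi.\tag{4}$$

The only control needed is the common laser phase $\phi$.

**From a function to a pulse.** We first recall the standard construction of composite pulses [8] in the form we need. Let

$$F(\lambda)=\sum_{|l|\le D}F_l\,e^{2\pi il\lambda/\Lambda},\qquad F(-\lambda)=F(\lambda)^*,\qquad |F|\le1 .\tag{5}$$

We call such an $F$ admissible, with bandwidth $w=2\pi D/\Lambda$. Its coefficients are real. By the Fejér-Riesz theorem, $1-|F|^2=|Q|^2$ for another admissible $Q$ with the same $D$ and $\Lambda$. Put

$$S(\lambda)={\rm Re}F+iX\,{\rm Im}F+iZ\,{\rm Re}\,Q+iY\,{\rm Im}\,Q .$$

This matrix lies in SU(2) and obeys $ZS(-\lambda)Z=S(\lambda)$. It is a Laurent polynomial $\sum_lS_le^{ilx}$ in $x=\pi\lambda/\Lambda$, of degree $L\le2D$, whose powers all have the same parity.

If $L\ge1$, unitarity gives $S_LS_{-L}^\dagger=0$ and the symmetry gives $S_{-L}=ZS_LZ$. Hence $S_LZS_L^\dagger=0$. So $S_L$ has rank one and $S_L=S_L(1-\sigma_\phi)/2$ for some $\phi$. In the product $Se^{ix\sigma_\phi}$ the powers $\pm(L+1)$ then cancel, so its degree is at most $L-1$, and the other properties are preserved. Repeating this step leaves a constant matrix that commutes with $Z$.

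Thus $S(\lambda)$ equals $S(0)$ times a product of at most $2D$ factors $e^{-ix\sigma_\phi}$. Each factor is the evolution (4) for a time $\pi/(G\Lambda)$, so the whole pulse lasts at most $w/G$. Moreover,

$$\|S(\lambda)-e^{i\alpha X}\|^2=2-2{\rm Re}[e^{-i\alpha}F(\lambda)]\le2|F(\lambda)-e^{i\alpha}|.\tag{6}$$

In particular, if $F(0)=1$ and $F(\sqrt m)=e^{i\alpha_m}$, the pulse acts on block $m$ exactly as $e^{i\alpha_mX}$.

**Exact interpolation.** We next construct such an $F$ for arbitrary $\alpha_1,\dots,\alpha_n$, with $\alpha_0=0$. Put

$$\delta=\sqrt n-\sqrt{n-1},\qquad\Lambda=2\sqrt n+\delta .$$

The nodes $\pm\sqrt m+\Lambda\mathbb Z$, $0\le m\le n$, are at least $\delta$ apart. Call them $\lambda_j$ and give them the values $v_j=e^{\pm i\alpha_m}$. Let

$$R(\lambda)=\sum_j\beta_jK(\lambda-\lambda_j),\qquad K(\lambda)=\left[\frac{\sin(\pi\lambda/\delta)}{\pi\lambda/\delta}\right]^2 .$$

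The matrix $K(\lambda_i-\lambda_j)$ has unit diagonal, and its off-diagonal row sums are at most $2\sum_{l\ge1}(\pi l)^{-2}=1/3$. The equations $R(\lambda_j)=v_j/2$ therefore have a unique bounded solution, and $|\beta_j|\le3/4$. By uniqueness, $R$ has period $\Lambda$ and $R(-\lambda)=R(\lambda)^*$. Its bandwidth is at most that of $K$, which is $2\pi/\delta$.

To bound $R$, let the node nearest to $\lambda$ be at distance $s\delta/\pi$. If $s\ge\pi/2$, then $\sum_jK(\lambda-\lambda_j)\le2\sum_{l\ge0}(\pi l+\pi/2)^{-2}=1$. Otherwise

$$\sum_jK(\lambda-\lambda_j)\le\prod_{l\ge1}\Big(1-\frac{s^2}{\pi^2l^2}\Big)^2+\sum_{l\ne0}\frac1{(\pi l-s)^2}.$$

Both terms are convex in $s^2$. The first is a product of positive decreasing linear functions of $s^2$, and the second is a power series in $s^2$ with positive coefficients. Their sum is $4/3$ at $s=0$ and $1$ at $s=\pi/2$, so it never exceeds $4/3$. Hence $|R|\le1$.

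Now apply the cubic polynomial of amplitude amplification [14]:

$$F=R\,(3-4|R|^2).\tag{7}$$

This $F$ is admissible, equals $v_j$ at the nodes, and has bandwidth at most $6\pi/\delta$. Since $\Lambda/\delta\le4n$, the pulse has at most $24n$ segments.

A theorem from super-resolution gives a better constant. Its use for exact signal processing also appears in [15]. Proposition 2.3 of [16] states the following. If points on a circle of unit length are at least $1.26/D$ apart and $D\ge10^3$, then any unimodular values at these points are interpolated by a trigonometric polynomial $q$ of degree $D$ with $|q|\le1$. Take $\Lambda=D\delta/1.26$, with $D\ge10^3$ so large that $\Lambda\ge2\sqrt n+\delta$. Then $F(\lambda)=[q(\lambda/\Lambda)+q(-\lambda/\Lambda)^*]/2$ is admissible, with bandwidth $2.52\pi/\delta$.

*Arbitrary rotations $e^{i\alpha_mX}$ of the blocks $1\le m\le n$ are thus realized exactly within the time*

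$$T_n=\kappa\pi\,(\sqrt n+\sqrt{n-1})/G,\tag{8}$$

*where $\kappa=6$ by eq. (7) and $\kappa=2.52$ by [16].*

**The two elements.** The choice $\alpha_m=\pi m$ gives the bright-mode parity $(-1)^{n_u}=\Gamma(1-2uu^\dagger)$ and returns the ion to $|g\rangle$. For two modes $a,b$, the beam splitters of [3] are

$$B_1(\theta)=e^{-i\theta(a^\dagger b+ab^\dagger)/2},\qquad B_2(\theta)=e^{-\theta(a^\dagger b-ab^\dagger)/2}.$$

Multiplying the $2\times2$ matrices shows that

$$B_{1,2}(\theta)=(-1)^{n_u}(-1)^{b^\dagger b},\tag{9}$$

with $u=(-i\sin\frac\theta4,\cos\frac\theta4)$ for $B_1$ and $u=(-\sin\frac\theta4,\cos\frac\theta4)$ for $B_2$. This extends the swap of [12] to all splitting ratios. The factor $(-1)^{b^\dagger b}$ can be absorbed in the laser phases or applied by a second pulse. One phase pattern of duration $T_n$ therefore gives every beam splitter exactly, and $\theta$ is set by the ratio of two tone amplitudes.

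Adding $\pi/2$ to all laser phases turns $X$ into $Y$. For arbitrary angles $\Theta_m$, with $\Theta_0=0$, three pulses then give

$$e^{-i\pi X/4}\,e^{i\Theta_mY}\,e^{i\pi X/4}=e^{i\Theta_mZ}.\tag{10}$$

The outer pulses play the role of the dressing step in [9]. This multiplies $|g,m\rangle$ by $e^{i\Theta_m}$. *In particular, the phase shifter $e^{i\varphi n_u}$ is realized exactly on all states with $n_u\le n$ within the time $3T_n$, whatever the other modes contain.*

**The sharp constant.** A shorter pulse exists if a small error is allowed. Let $|\varphi|\le\pi$, $\ell\ge1$ and $\Lambda=2\sqrt n+1$, and let $\rho$ be the centred Gaussian density of variance $1/(8\ell)$. On the intervals $I_0=[-\frac12,\frac12]$ and $I_\pm=\pm[\frac12,\sqrt n+\frac12]$ we aim for $h_0=1$ and $h_\pm(\lambda)=e^{\pm i(\gamma+\varphi\lambda^2)}$. Define

$$F_\infty(\lambda)=\sum_{l\in\mathbb Z}\ \sum_{s=0,\pm}h_s(\lambda+l\Lambda)\int_{I_s}\rho(\lambda+l\Lambda-y)\,dy .\tag{11}$$

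The translated intervals tile the line, so the integrals add up to one and $|F_\infty|\le1$. Each point $\sqrt m$ lies at least $1/2$ inside its interval. Hence $F_\infty(\sqrt m)$ is within $2e^{-\ell}$ of $1$ for $m=0$, and of $e^{i(\gamma+\varphi m)}$ for $1\le m\le n$.

A Gaussian integration gives

$$\Big|\int\rho(\lambda-y)e^{i\varphi\lambda^2-it\lambda}d\lambda\Big|\le\exp\Big[-\frac{(t-2\varphi y)^2}{16\ell+\varphi^2/\ell}\Big].$$

Since $|2y|\le\Lambda$, the Fourier coefficient of $F_\infty$ at a frequency $|t|\ge|\varphi|\Lambda$ is at most $\exp[-(|t|-|\varphi|\Lambda)^2/(26\ell)]$ in modulus. The frequencies are spaced by $2\pi/\Lambda$. The coefficients beyond $w=|\varphi|\Lambda+6\ell$ therefore have absolute sum $\zeta=O(\sqrt{n\ell}\,e^{-\ell})$. Dropping them and dividing by $1+\zeta$ gives an admissible $F$ with error $O(\sqrt{n\ell}\,e^{-\ell})$ at all nodes.

Use $\gamma=0$ for the middle pulse of eq. (10), and $\varphi=0$, $\gamma=\pm\pi/4$ for the outer ones. By eq. (6), the factors $S(0)$ are close to the identity and may be omitted. By eqs. (3) and (6), $\ell=O(\ln(2n/\varepsilon))$ suffices. *The phase shifter $e^{i\varphi n_u}$ is thus realized with error $\varepsilon$ in a time*

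$$GT\le2|\varphi|\sqrt n+O\big(\ln(2n/\varepsilon)\big).\tag{12}$$

The beam splitter $B_1(\theta)$ consists of phase shifts $\mp\theta/2$ on the modes $(a\pm b)/\sqrt2$, so it obeys the same bound with $\theta$ in place of $\varphi$.

For comparison, a square pulse detuned by $\Delta$ shifts level $m$ by $G^2m/\Delta-G^4m^2/\Delta^3+\cdots$. Keeping the effect of the second term below $\varepsilon$ requires a time that scales as $n\varepsilon^{-1/4}/G$. With $G$ of order $\eta\Omega$, the ratio of our time to that of [3] is of order $\eta\sqrt n$, which is small in the Lamb-Dicke limit. This gain is asymptotic, and we claim none at $\eta\approx0.1$.

## 3. Arbitrary multimode interferometers

Write a unitary matrix as $V=\sum_le^{i\varphi_l}u_lu_l^\dagger$ with orthonormal $u_l$. Then

$$\Gamma(V)=\prod_{l=1}^Me^{i\varphi_ln_{u_l}}.\tag{13}$$

By eq. (10), every interferometer is therefore realized exactly in a time $3MT_n$, of order $M\sqrt n/G$.

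This allows for all $n$ phonons to sit in each driven mode in turn, whereas a typical mode holds only about $n/M$. We make the driven modes typical for every input by passing through a random intermediate state, as in Valiant's two-phase routing [17]. Draw $V_1$ from the Haar measure on U($M$) and put

$$V_2=UV_1^\dagger,\qquad\Gamma(U)=\Gamma(V_2)\Gamma(V_1).\tag{14}$$

The matrix $V_2$ is also Haar distributed. We realize each factor by eq. (13), but design the pulses for a smaller cutoff $k\le n$. Call the two propagators $W_1$ and $W_2$.

Let $\Pi_i$ project onto the states in which every eigenmode of $V_i$ holds at most $k$ phonons. These occupation numbers commute with each other and with $\Gamma(V_i)$. On the range of $\Pi_i$, with the ion in $|g\rangle$, each pulse is exact and preserves that range. Suppressing the ion, we therefore have $\|[W_i-\Gamma(V_i)]\psi\|\le2\|(1-\Pi_i)\psi\|$ for any $\psi$. It follows that

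$$\|[W_2W_1-\Gamma(U)]\psi\|\le2\|(1-\Pi_1)\psi\|+2\|(1-\Pi_2)\Gamma(V_1)\psi\|.$$

In the last term the state is correlated with $\Pi_2$. However, $\Pi_2$ commutes with $\Gamma(V_2)$, so

$$\|(1-\Pi_2)\Gamma(V_1)\psi\|=\|(1-\Pi_2)\Gamma(U)\psi\|,\tag{15}$$

and $\Gamma(U)\psi$ is not random. It remains to bound the mean of $1-\Pi_i$.

The operator $1-\Pi_i$ is at most the number of eigenmodes of $V_i$ that hold more than $k$ phonons. The Haar measure is invariant under conjugation, so the mean of this number operator commutes with all interferometers. Each sector of $N$ phonons is an irreducible representation of U($M$). By Schur's lemma the mean is therefore a scalar on each sector, as in the bosonic birthday problem [18].

Taking the trace, the scalar is $M$ times the fraction of Fock states with more than $k$ phonons in the first mode. It vanishes for $N\le k$, and for $k<N\le n$ it equals

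$$M\frac{\binom{N-k+M-2}{M-1}}{\binom{N+M-1}{M-1}}=M\prod_{l=0}^{k}\frac{N-l}{N+M-1-l}\le M\Big(\frac n{n+M-1}\Big)^{k+1}.\tag{16}$$

With $(2x+2y)^2\le8x^2+8y^2$ and eq. (3), the error is at most $16M[n/(n+M-1)]^{k+1}$. It is zero if $k=n$.

*Hence every interferometer $U$ on $M\ge2$ modes is realized with error $\varepsilon$, for every input of at most $n$ phonons, in a time*

$$GT\le12\kappa\pi M\sqrt k,\qquad k=\min\left\{n,\left\lceil\frac{\ln(16M/\varepsilon)}{\ln[1+(M-1)/n]}\right\rceil\right\}.\tag{17}$$

Since $1/\ln(1+x)\le1/x+1/2$, this gives the upper bound in eq. (1).

Two regimes are worth noting. For $n=M$ and fixed $\varepsilon$, the time is of order $M\sqrt{\ln M}/G$, in place of $M^{3/2}/G$. For $n\le M^{1-c}$ and $\varepsilon\ge M^{-c'}$, with fixed $c,c'>0$, the cutoff $k$ is bounded. The time is then of order $M/G$, the same order as for a single phonon. This range includes the dilute regime of boson sampling.

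## 4. Lower bounds on the operation time

We now allow much more general controls:

$$H(t)=h(t)+\sum_j\Delta_j(t)a_j^\dagger a_j+\sum_{p,j}\Big[\sigma_+^{(p)}\big(r_{pj}(t)a_j+s_{pj}(t)a_j^\dagger\big)+{\rm h.c.}\Big].\tag{18}$$

The index $p$ labels the ions, and $h(t)$ acts arbitrarily on the internal states and on any ancillas. The frequency shifts $\Delta_j$ are unrestricted. The only constraint is

$$\sum_p\big(\|r_p\|+\|s_p\|\big)\le G,$$

where the norms are Euclidean norms over the modes. This covers red and blue sidebands, detuned drives, spin-dependent forces, carrier pulses and parallel addressing. The controls may be random, but they do not depend on the input or on measurement outcomes.

Fix one realization of the controls, with duration $T$. A rotating frame removes the $\Delta_j$, preserves the constraint, and replaces the target $U$ by $U'=\mathcal D^\dagger U$ with $\mathcal D$ a diagonal unitary. In the trace norm,

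$$\|U'-1\|_1\ge|{\rm tr}(1-U')|\ge d(U).\tag{19}$$

Let $W(t)$ be the propagator in this frame. Write $W=W(T)$ and $\Gamma=\Gamma(U')$.

Let $\chi$ purify the maximally mixed state of the sector with $n-1$ phonons. By symmetry,

$$\langle\chi|a_la_j^\dagger|\chi\rangle=\nu\delta_{lj},\qquad\nu=1+(n-1)/M,\tag{20}$$

and the same holds for $\Gamma\chi$. We test the scheme on the input

$$\Psi=\frac1{\sqrt2}\Big[\chi|0\rangle+\frac1{\sqrt{M\nu}}\sum_ja_j^\dagger\chi|j\rangle\Big],$$

where $|0\rangle,\dots,|M\rangle$ belong to a further reference system.

Let $\iota$ be the (purified) initial state of the internal levels and ancillas. If the fidelity is $f$, there is a unit vector $\xi$ with $\|W\Psi\iota-\Gamma\Psi\xi\|^2=2-2\sqrt f\le2(1-f)$. Define

$$e_0=W\chi\iota-\Gamma\chi\xi,\qquad e_j=Wa_j^\dagger\chi\iota-\Gamma a_j^\dagger\chi\xi .$$

Then $\|e_0\|^2+(M\nu)^{-1}\sum_j\|e_j\|^2\le4(1-f)$, and hence

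$$\|e_0\|+\Big(\frac1{M\nu}\sum_j\|e_j\|^2\Big)^{1/2}\le\sqrt{8(1-f)}.\tag{21}$$

By the polar decomposition there is a unitary matrix $\mathcal Y$ with $\sum_{l,j}\mathcal Y_{lj}(U'-1)_{lj}=\|U'-1\|_1$. We estimate the vector

$$z=\sum_{l,j}\mathcal Y_{lj}\,[a_l,W]\,a_j^\dagger\chi\iota\tag{22}$$

in two ways.

First, the Heisenberg equation gives

$$[a_l,W]=-i\int_0^TWW(t)^\dagger\sum_p\big(r_{pl}^*\sigma_-^{(p)}+s_{pl}\sigma_+^{(p)}\big)W(t)\,dt .$$

Insert this in eq. (22). Each term of the integrand is an operator of norm one acting on a vector $\sum_jy_ja_j^\dagger\chi\iota$, where $\|y\|=\|r_p\|$ or $\|s_p\|$. By eq. (20) that vector has norm $\sqrt\nu\,\|y\|$. Therefore

$$\|z\|\le GT\sqrt\nu.\tag{23}$$

Second, we project $z$ on the unit vector $\chi'=\Gamma\chi\xi$. The first half of the commutator contributes

$$\sum_{l,j}\mathcal Y_{lj}\langle\chi'|a_lWa_j^\dagger\chi\iota\rangle=\nu\sum_{l,j}\mathcal Y_{lj}U'_{lj}+\sum_j\Big\langle\sum_l\mathcal Y_{lj}^*a_l^\dagger\chi'\Big|e_j\Big\rangle .$$

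By eq. (20) and the Cauchy-Schwarz inequality, the last sum is at most $(M\nu\sum_j\|e_j\|^2)^{1/2}$ in modulus.

The second half contains $A=\sum_{l,j}\mathcal Y_{lj}a_la_j^\dagger={\rm tr}\,\mathcal Y+\sum_{l,j}\mathcal Y_{lj}a_j^\dagger a_l$. On the sector of $n-1$ phonons its norm is at most $M+n-1=M\nu$. Since $\chi'=W\chi\iota-e_0$,

$$\langle\chi'|WA\chi\iota\rangle=\nu\,{\rm tr}\,\mathcal Y-\langle e_0|WA\chi\iota\rangle ,$$

and the last term is at most $M\nu\|e_0\|$ in modulus. Subtracting the two halves and using eq. (21), we find

$$\|z\|\ge\nu\|U'-1\|_1-M\nu\sqrt{8(1-f)}.\tag{24}$$

We combine eqs. (19), (23) and (24) and average over the random controls. The test state does not depend on them, and the square root is concave. *Every scheme of the form (18) with error $\varepsilon$ therefore has a mean duration $\bar T$ obeying*

$$G\bar T\ge\sqrt{M(M+n-1)}\left[\frac{d(U)}M-\sqrt{8\varepsilon}\right].\tag{25}$$

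This is the lower bound in eq. (1).

A cyclic shift of the modes has $d(U)=M$, and the discrete Fourier transform has $d(U)=M-\sqrt M$. For a Haar-random $U$ the mean of $d(U)$ is at least $M-\sqrt M$. For such targets and small $\varepsilon$, eq. (17) is optimal up to a factor of order $\sqrt{\ln(M/\varepsilon)}$. It is optimal up to a constant when $n\le M^{1-c}$ and $\varepsilon\ge M^{-c'}$. For $M=2$, eq. (25) shows that a beam splitter of fixed nontrivial ratio needs a time of order $\sqrt n/G$, which eq. (9) attains with zero error.

The constant in eq. (12) is also sharp, among fixed pulses that drive the red sideband of the mode $c_u$ with arbitrary amplitude, phase and detuning. To see this we adapt the comparison of neighbouring blocks in [11]. The block propagator $P(\lambda)$ obeys $\|\partial_\lambda P\|\le GT$. Regard $P(\sqrt{n-1})|g\rangle$ and $P(\sqrt n)|g\rangle$ as points of the real unit sphere in $\mathbb C^2$. The angle between them is then at most $GT\delta$.

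Take the input $(|n-1\rangle|0\rangle+|n\rangle|1\rangle)/\sqrt2$. Let $\beta,\beta'$ be the angles between the two points and their targets $e^{i\varphi m}|g\rangle$, $m=n-1,n$. For a suitable common phase of the targets, $\cos\beta+\cos\beta'=2\sqrt f$. This implies $\beta+\beta'\le2\arcsin\sqrt\varepsilon$. The targets are an angle $|\varphi|$ apart, so

$$GT\ge\big(|\varphi|-2\arcsin\sqrt\varepsilon\big)\big(\sqrt n+\sqrt{n-1}\big).\tag{26}$$

*For fixed $\varphi\neq0$, as $n\to\infty$ and $\varepsilon\to0$ with $\ln(1/\varepsilon)=o(\sqrt n)$, the shortest phase shifter in this class lasts $(2+o(1))|\varphi|\sqrt n/G$.* Setting $\varphi=\pi$ and $\varepsilon=0$ shows also that the exact parity pulse (8) is within a factor $2.52$ of the optimum in this class, for every $n$.

## 5. Creation of motional states and Mach-Zehnder interferometer

The same pulses create entangled states. For $u=(1,-1)/\sqrt2$, the parity $\mathcal S=(-1)^{n_u}$ swaps the modes $a$ and $b$. Choosing $\Theta_m=\frac\pi4[(-1)^m-1]$ in eq. (10) gives, up to a global phase, the exponential swap [19]

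$$E=(1+i\mathcal S)/\sqrt2,\qquad E|n,0\rangle=(|n,0\rangle+i|0,n\rangle)/\sqrt2.\tag{27}$$

Such NOON states have been prepared with ions by other methods [20]. Here they are obtained exactly from a Fock state in a time $3T_n$.

For a Mach-Zehnder interferometer we apply $E$, let mode $a$ acquire the unknown phase $\varphi$, and apply $E^\dagger$. The output is a superposition of $|n,0\rangle$ and $|0,n\rangle$, and the first has amplitude $(1+e^{in\varphi})/2$. A final pulse on mode $a$, with all $\alpha_m=\pi/2$, excites the ion precisely when that mode is occupied. One fluorescence detection then gives

$$P_e=\cos^2(n\varphi/2),\qquad\Delta\varphi=\frac{\sqrt{P_e(1-P_e)}}{|\partial P_e/\partial\varphi|}=\frac1n .\tag{28}$$

This is the familiar Heisenberg limit, in place of the $1/\sqrt n$ obtained with a coherent input in [3]. The pulses take at most $7T_n$, and no reconstruction of the phonon distribution is needed.

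## 6. Conclusion

We have determined the time needed to realize a linear interferometer on the motion of trapped ions with first-order sidebands. For $M$ modes and $n$ phonons it is of order $\sqrt{M(M+n)}/G$, up to a factor $\sqrt{\ln(M/\varepsilon)}$ that disappears in the dilute regime at polynomially small error. A single ion suffices. Beam splitters and phase shifters can be made exact in a time of order $\sqrt n/G$.

Two questions remain open: whether the logarithm is necessary when $n$ is comparable to or larger than $M$, and whether one fixed sequence can match the random one on all inputs. The constants in eq. (17) are large. The model also omits heating, off-resonant sidebands, and corrections of relative order $\eta^2n$ to the couplings, all of which an experiment would have to control. No numerical or experimental test is reported here.
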